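# A short proof of Poisson statistics and localization for the stochastic Airy operator at large temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumaz and Labbé proved that, as $\beta\downarrow0$, the lowest eigenvalues of the stochastic Airy operator and their localization centers converge jointly to a Poisson process, and that the eigenfunctions have a hyperbolic secant profile. We give a short variational proof of both results. Cutting the half-line into independent blocks can only decrease the number of eigenvalues below a given level, and it asymptotically preserves the mean of that number. Hence, with high probability, it preserves the number itself. The eigenfunctions are then identified by linear algebra.

## 1. Introduction

Let $B$ be a standard Brownian motion, let $\xi=B'$, and consider
$$\mathcal L_\beta=-\partial_x^2+\tfrac\beta4x+\xi\qquad\text{on }(0,\infty),$$
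with a Dirichlet condition at $0$. Let $\lambda_1<\lambda_2<\cdots$ be its eigenvalues and $\varphi_k$ its $L^2$-normalized eigenfunctions. Let $U_k$ be the first point where $|\varphi_k|$ is maximal, and fix signs by $\varphi_k(U_k)>0$. All functions are extended by zero to $\mathbb R$. Put
$$L=\frac1{\beta\,(\frac38\ln\frac1\beta)^{1/3}},\qquad m_k(dx)=L\,\varphi_k(Lx)^2\,dx,\qquad \tau(s)=\sqrt{2\pi}\int_0^\infty v^{-1/2}e^{2sv-v^3/6}\,dv .$$
As in [DL22], define $a=a_L$ by $\tau(a)=L$. Limits are taken as $\beta\downarrow0$ unless stated otherwise.

**Theorem 1.** *Let $(\Lambda_k,I_k)_{k\ge1}$, with $\Lambda_1<\Lambda_2<\cdots$, be the atoms of a Poisson process on $\mathbb R\times\mathbb R_+$ of intensity $e^ue^{-t}\,du\,dt$. Then*
$$\big(4\sqrt a\,(\lambda_k+a),\ U_k/L,\ m_k\big)_{k\ge1}\Longrightarrow(\Lambda_k,I_k,\delta_{I_k})_{k\ge1}$$
*in the product topology, where probability measures carry the weak topology.*

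**Theorem 2.** *For every $k$, the following convergences hold in probability:*
$$\sqrt2\,a^{-1/4}\varphi_k\big(U_k+\tfrac{y}{\sqrt a}\big)\to\operatorname{sech}y\quad\text{in }H^1(\mathbb R),\text{ hence uniformly on }\mathbb R,$$
$$a^{-1/2}\Big(B\big(U_k+\tfrac y{\sqrt a}\big)-B(U_k)\Big)\to-2\tanh y\quad\text{locally uniformly.}$$

### Previous results

Ramírez, Rider and Virág [RRV] constructed the operator and showed that it describes the edge of the $\beta$-ensembles. Allez and Dumaz [AD] identified the Gumbel limit of $\lambda_1$. Theorems 1 and 2, with locally uniform convergence in Theorem 2, are due to Dumaz and Labbé [DL22]. To my knowledge theirs is the only previous proof. It is a pathwise analysis of coupled forward and backward Riccati diffusions. It takes about fifty pages and imports estimates from [AD] and [DL20].

For $-\partial_x^2+\xi$ on a long interval, McKean [McK] proved the Gumbel law, and Dumaz and Labbé [DL20] proved the analogues of both theorems. For that operator, Kim, Kim and Yi [KKY] recently obtained the sharp lower tail of the ground state energy, again by analysing the diffusion.

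### What is new

The contribution is the proof. Theorem 1 is proved in Sections 3–6. Theorem 2 is proved in Section 7, in the stronger $H^1$ form stated above. We use no lemma from [DL20] or [DL22], no limit theorem from [AD], [McK] or [KKY], and no estimate on the trajectories of the Riccati diffusion. The three hard parts of [DL22] are replaced as follows.

* The coupling of diffusions and the exclusion of late explosions become one comparison of expectations (Section 4).
* The backward diffusions and the decay estimates become an expansion in the eigenbasis (Section 5).
* The analysis of barrier crossings becomes a chi-square bound and a sum-of-squares identity (Sections 6 and 7).

The individual tools are known. Deriving Poisson statistics from independent blocks goes back to Molchanov [Mo] and Minami [Mi]. Lemma 3 is Dirichlet bracketing together with the IMS localization formula [CFKS]; see [GK, HL] for similar uses with random potentials. Section 7 is a stability form of Keller's inequality [Ke, CFL], proved by completing squares in the manner of Sz.-Nagy [SN]. The link between this variational problem and white noise appears in [HL, KKY].

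## 2. Classical inputs

We write $\|\cdot\|$ for the $L^2$ norm and $\|f\|_{H^1}^2=\|f\|^2+\|f'\|^2$. Recall that $\|f\|_\infty\le\|f\|_{H^1}$. For $f\in H_0^1(0,\infty)$ with bounded support, set
$$Q^0(f)=\int f'^2-\int B\,(f^2)',\qquad Q(f)=Q^0(f)+\frac\beta4\int xf^2 .$$

**(A) Definition of the operators** ([RRV, §§2–3], [FN]). Almost surely, $Q$ extends to a closed, lower bounded form on $\{f\in H^1_0(0,\infty):\int xf^2<\infty\}$, and the functions with bounded support are a core. The associated operator is $\mathcal L_\beta$, and $(\varphi_k)$ is an orthonormal basis of $L^2$. For a bounded interval $D$, the restrictions of $Q$ and $Q^0$ to $H_0^1(D)$ are closed and lower bounded, with discrete spectrum. They depend only on the increments of $B$ in $D$.

We write $N(D,E)$ and $N^0(D,E)$ for the number of eigenvalues strictly below $E$ of $Q$ and $Q^0$ on $D$.

**(B) Sturm oscillation** ([FL, Ha, FN]; see also [McK]). The number $N^0((0,t),-s)$ equals the number of zeros in $(0,t)$ of the solution of $\phi''=(s+\xi)\phi$, $\phi(0)=0$, $\phi'(0)=1$. These zeros form a renewal process whose gaps have mean $\tau(s)$.

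Indeed, the zeros are the explosion times of $Z=\phi'/\phi$, which solves $dZ=(s-Z^2)dx+dB$ and restarts from $+\infty$. With $V(z)=z^3/3-sz$, the usual formula for a mean passage time gives $2\iint_{y<z}e^{2V(y)-2V(z)}dy\,dz$. This equals $\tau(s)$ after a Gaussian integration at fixed $v=z-y$.

**(C) The law of rare events** ([Ka, Ch. 16]). For each $\beta$, let $(\zeta_j)$ be independent random points of a locally compact Polish space. Suppose that $\sup_j\mathbb P(\zeta_j\in K)\to0$ for every compact $K$, and that $\sum_j\mathbb P(\zeta_j\in\cdot)\to\nu$ vaguely. Then $\sum_j\delta_{\zeta_j}$ converges in law, for the vague topology, to a Poisson process of intensity $\nu$.

### Notation and elementary asymptotics

Laplace's method gives $\tau(s)\sim\pi s^{-1/2}\exp(\frac83s^{3/2})$ as $s\to\infty$. Therefore
$$\ln L\sim\tfrac83a^{3/2},\qquad\theta:=\beta L\sqrt a\to1. \tag{1}$$
Parametrize energies by $E_u=-a+u/(4\sqrt a)$, and put $F(u)=L/\tau(-E_u)$. Then
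$$F(u)\to e^u\ \text{ locally uniformly},\qquad F(u)\le e^{u/2}\ \text{ for all }u\le0\text{ when }\beta\text{ is small}. \tag{2}$$
The first claim follows from the asymptotics of $\tau$. For the second, $\tau$ is log-convex by Hölder's inequality. So $\ln F$ is concave and vanishes at $0$, which gives $\ln F(u)\le u\ln F(1)$ for $u\le0$.

We use blocks of length $\ell$ and overlaps of length $r$, where
$$\ell=a^{1/2},\qquad r=a^{1/3},\qquad \kappa=\ell/L,\qquad t_j=j\kappa,\qquad \eta=12\sqrt a/r^2 .$$
The quantities $r/\ell$, $\kappa$ and $\eta$ tend to $0$, and $E_u+3/r^2=E_{u+\eta}$.

## 3. Bracketing, and the law of one block

The first lemma is deterministic and holds for arbitrary $\ell\ge r>0$. For $j\ge0$, let
$$D_j=(j\ell,(j+1)\ell),\qquad D_j^+=(j\ell,(j+1)\ell+r).$$

**Lemma 3.** *For $K\in\mathbb N\cup\{\infty\}$ and $E\in\mathbb R$,*
$$\sum_{j<K}N(D_j,E)\ \le\ N((0,K\ell),E)\ \le\ \sum_{j<K}N(D_j^+,E+3/r^2).$$
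*For finite $K$, the same holds for $N^0$.*

*Proof.* By min–max, $N(D,E)$ is the largest dimension of a space of boundedly supported functions in $H_0^1(D)$ on which $Q-E\|\cdot\|^2$ is negative definite. Taking the direct sum of such spaces over the blocks gives the first inequality.

For the second, define Lipschitz functions $\chi_j$ on $(0,\infty)$ as follows. On $[j\ell,j\ell+r]$, for $j\ge1$, let
$$\chi_{j-1}(x)=\cos\frac{\pi(x-j\ell)}{2r},\qquad\chi_j(x)=\sin\frac{\pi(x-j\ell)}{2r}.$$
Let $\chi_j=1$ on the rest of $D_j$, and $\chi_j=0$ off $D_j^+$. Then $\sum_j\chi_j^2=1$ and $\sum_j\chi_j'^2\le3/r^2$, so
$$\sum_jQ(\chi_jf)=Q(f)+\int f^2\sum_j\chi_j'^2\le Q(f)+\frac3{r^2}\|f\|^2 .$$
Take a space of boundedly supported functions in $H_0^1(0,K\ell)$ whose dimension exceeds $\sum_{j<K}N(D_j^+,E+3/r^2)$. It contains some $f\ne0$ such that each $\chi_jf$ is orthogonal to all eigenfunctions on $D_j^+$ with eigenvalue below $E+3/r^2$. For this $f$, the left side of the last display is at least $(E+3/r^2)\|f\|^2$. Hence $Q(f)\ge E\|f\|^2$, which proves the second inequality. The proof for $Q^0$ is identical. ∎

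Set $n_t(u)=N^0((0,t),E_u)$ and $p(u)=\mathbb P(n_\ell(u)\ge1)$.

**Lemma 4.** *For all $t>0$ and $u\in\mathbb R$, we have $\mathbb E\,n_t(u)\le tF(u)/L$. Moreover, $p(u)/\kappa\to e^u$ locally uniformly in $u$.*

*Proof.* Fix a small $\beta$. By (B) and the elementary renewal theorem, $\mathbb E\,n_T(u)/T\to F(u)/L$ as $T\to\infty$. Lemma 3, applied with block lengths $t$ and $\ell-r$, and the stationarity of the increments of $B$ give
$$K\,\mathbb E\,n_t(u)\le\mathbb E\,n_{Kt}(u),\qquad \mathbb E\,n_{K(\ell-r)}(u-\eta)\le K\,\mathbb E\,n_\ell(u).$$
Divide by $K$ and let $K\to\infty$. This yields the first claim, and also
$$(1-r/\ell)\,\kappa F(u-\eta)\le\mathbb E\,n_\ell(u)\le\kappa F(u).$$
By (2), $\mathbb E\,n_\ell(u)/\kappa\to e^u$ locally uniformly as $\beta\downarrow0$.

If $n_\ell(u)\ge i$, then each of the first $i$ renewal gaps is shorter than $\ell$. So $\mathbb P(n_\ell(u)\ge i)\le p(u)^i$, and
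$$p(u)\le\mathbb E\,n_\ell(u)\le\frac{p(u)}{1-p(u)}.$$
Thus $p(u)\to0$ and $p(u)\sim\mathbb E\,n_\ell(u)$, locally uniformly. ∎

## 4. The eigenvalues

### The blocks give a Poisson process

Define $W_j$ by requiring that $E_{W_j}$ be the lowest eigenvalue of $Q$ on $D_j$. The variables $W_j$ are independent. On $D_j$, the potential $\beta x/4$ lies between $\theta t_j/(4\sqrt a)$ and $\theta t_{j+1}/(4\sqrt a)$. Hence
$$p(u-\theta t_{j+1})\le\mathbb P(W_j<u)\le p(u-\theta t_j)\le\kappa F(u-\theta t_j).$$
For fixed $u$ and small $\beta$, (1) and (2) bound the right side by $C_u\,\kappa e^{-t_j/4}$. In particular $\sup_j\mathbb P(W_j<u)\to0$. By Lemma 4 and dominated convergence of Riemann sums,
$$\sum_{j:\,t_j\in A}\mathbb P(W_j<u)\to\int_Ae^{u-t}\,dt \tag{3}$$
for every interval $A\subset[0,\infty)$, bounded or not.

Apply (C) to the points $(W_j,t_j)$ in the space $[-\infty,\infty)\times[0,\infty]$, where the sets $[-\infty,u]\times[0,\infty]$ are compact. By (3), these points converge to the Poisson process of Theorem 1.

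Since $\sum_j\mathbb P(W_j<u)<\infty$ for every $u$, we can list the blocks as $j_1,j_2,\dots$ in nondecreasing order of $W_j$. Put $X_k=W_{j_k}$ and $T_k=t_{j_k}$. The limit process has infinitely many atoms, and their first coordinates are distinct. So ordering by the first coordinate is almost surely continuous at the limit, and
$$(X_k,T_k)_{k\ge1}\Longrightarrow(\Lambda_k,I_k)_{k\ge1}. \tag{4}$$

### Cutting loses no eigenvalue

Let $Y_k=4\sqrt a(\lambda_k+a)$, so that $\lambda_k=E_{Y_k}$.

**Proposition 5.** *For every $k$, $X_k-Y_k\to0$ in probability.*

*Proof.* Let $\mathcal M(u)=\#\{k:X_k<u\}$ and $\mathcal N(u)=\#\{k:Y_k<u\}$. The lower bound of Lemma 3 gives $\mathcal M\le\mathcal N$, that is, $Y_k\le X_k$ for all $k$.

On $D_j^+$ we have $\beta x/4\ge\theta t_j/(4\sqrt a)$. The upper bound of Lemma 3, Lemma 4, and the same dominated convergence as in (3) give
$$\mathbb E\,\mathcal N(u)\le\sum_{j\ge0}\mathbb E\,n_{\ell+r}(u+\eta-\theta t_j)\le\Big(1+\frac r\ell\Big)\sum_{j\ge0}\kappa F(u+\eta-\theta t_j)\to e^u .$$
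By (3), $\mathbb E\,\mathcal M(u)\to e^u$ as well. Since $\mathcal N(u)-\mathcal M(u)$ is a nonnegative integer,
$$\mathbb P(Y_k<u\le X_k)\le\mathbb E[\mathcal N(u)-\mathcal M(u)]\to0\qquad\text{for every }u.$$
If $|X_k|\le R$ and $X_k-Y_k>\varepsilon$, then $Y_k<u\le X_k$ for some $u$ in the finite set $\varepsilon\mathbb Z\cap[-R-\varepsilon,R]$. Since $X_k$ is tight by (4), the claim follows. ∎

## 5. The eigenfunctions

Let $\psi_k$ be the normalized ground state of $Q$ on $D_{j_k}$, with its sign chosen so that $\langle\psi_k,\varphi_k\rangle\ge0$. The $\psi_k$ live on distinct blocks, so they are orthonormal. They belong to the form domain of $\mathcal L_\beta$, and $Q(\psi_k)=E_{X_k}$.

**Proposition 6.** *For every $k$, $\|\varphi_k-\psi_k\|\to0$ in probability.*

*Proof.* Let $c_{ki}=\langle\psi_k,\varphi_i\rangle$. Expanding $\psi_k$ in the eigenbasis gives $\sum_ic_{ki}^2=1$ and $\sum_iY_ic_{ki}^2=X_k$. Therefore
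$$(Y_{k+1}-Y_k)\sum_{i>k}c_{ki}^2\le(X_k-Y_k)+(Y_k-Y_1)\sum_{i<k}c_{ki}^2. \tag{5}$$
We show by induction on $k$ that $c_{kk}\to1$ in probability. For $i<k$, Bessel's inequality for $\varphi_i$ and the induction hypothesis give $c_{ki}^2\le1-c_{ii}^2\to0$. By (4) and Proposition 5, the right side of (5) then tends to $0$, while $Y_{k+1}-Y_k$ converges in law to $\Lambda_{k+1}-\Lambda_k>0$. So $\sum_{i\ne k}c_{ki}^2\to0$, as required. ∎

The mass of $m_k$ outside $[T_k,T_k+\kappa]$ is at most $\|\varphi_k-\psi_k\|^2$. So the Prokhorov distance between $m_k$ and $\delta_{T_k}$ tends to $0$ in probability. Together with (4) and Proposition 5, this gives
$$(Y_k,T_k,m_k)_{k\ge1}\Longrightarrow(\Lambda_k,I_k,\delta_{I_k})_{k\ge1}. \tag{6}$$
To finish the proof of Theorem 1, it remains to show that $\mathbb P(U_k\in D_{j_k})\to1$.

## 6. The location of the maximum

Fix $k$. From now on, $o(1)$ denotes a quantity that tends to $0$ in probability. Change variables by $x=U_k+y/\sqrt a$, and set
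$$g(y)=a^{-1/4}\varphi_k(x),\qquad\tilde g(y)=a^{-1/4}\psi_k(x),\qquad G=\{y:x\in D_{j_k}\}.$$
Then $\|g\|=\|\tilde g\|=1$ and $g(0)=\|g\|_\infty$, and $\tilde g$ vanishes off the interval $G$. We will show that $g$ is uniformly small off $G$, while $g(0)$ is not small.

**Lemma 7.** *We have $\|g'\|^2\le3+o(1)$ and $\|g-\tilde g\|_{H^1}=o(1)$.*

*Proof.* Let $\hat Q$ be the form with parameter $\beta/8$ and Brownian motion $2B(\cdot/4)$. If $f(x)=2\hat f(4x)$, a change of variables gives
$$\|f\|=\|\hat f\|,\qquad Q(f)-\tfrac78\|f'\|^2=2\hat Q(\hat f).$$
By (1), replacing $\beta$ with $\beta/8$ multiplies $a$ by a factor tending to $1$. So (6), applied at $\beta/8$, shows that the lowest eigenvalue of $\hat Q$ is $-a(1+o(1))$. Hence, with probability tending to $1$,
$$\tfrac78\|f'\|^2\le Q(f)+3a\|f\|^2\qquad\text{for all $f$ in the form domain.}$$
Taking $f=\varphi_k$ and using $\lambda_k/a=-1+o(1)$ gives the first claim.

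Now take $f=\varphi_k-\psi_k$. Since $\varphi_k$ is an eigenfunction,
$$Q(f)=\lambda_k-2\lambda_kc_{kk}+E_{X_k}=\frac{X_k-Y_k}{4\sqrt a}+\lambda_k\|f\|^2 .$$
By Propositions 5 and 6, $\|f\|^2+a^{-1}\|f'\|^2=o(1)$. This is the second claim. ∎

Cut every block into $d=\lceil a^{5/4}\rceil$ equal cells. Let $\bar B$ be the linear interpolation of $B$ between the endpoints of the cells.

**Lemma 8.** *For every $\varepsilon>0$, with probability tending to $1$, all blocks $D_j$ with $j\le L$ satisfy*
$$\int_{D_j}\bar B'^2\le\big(\tfrac{16}3+\varepsilon\big)a^{3/2},\qquad\sup_{D_j}|B-\bar B|\le\varepsilon\sqrt a .$$

*Proof.* The integral is a chi-square variable with $d$ degrees of freedom. Choose $\gamma<\frac12$ with $\gamma(\frac{16}3+\varepsilon)>\frac83$. By Chernoff's bound, the first inequality fails on a given block with probability at most
$$(1-2\gamma)^{-d/2}\exp\big(-\gamma(\tfrac{16}3+\varepsilon)a^{3/2}\big).$$
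On each cell, $B-\bar B$ is a Brownian bridge of duration $\ell/d\le a^{-3/4}$. So the second inequality fails on a given block with probability at most $2d\exp(-2\varepsilon^2a^{7/4})$. Since $d/a^{3/2}\to0$ and $\ln L\sim\frac83a^{3/2}$, both bounds tend to $0$ after multiplication by $L+1$. ∎

On $G$, define
$$q(y)=a^{-1}\bar B'(x),\qquad\rho(y)=a^{-1/2}(B-\bar B)(x),$$
and set $q=\rho=0$ off $G$. Since $\mathbb P(j_k\le L)=\mathbb P(T_k\le\ell)\to1$, Lemma 8 gives
$$\|q\|^2\le\tfrac{16}3+o(1),\qquad\|\rho\|_\infty=o(1). \tag{7}$$
Integrating the contribution of $\bar B$ to $Q^0(\psi_k)$ by parts, we get
$$\int\big(\tilde g'^2+q\tilde g^2-2\rho\,\tilde g\tilde g'\big)=\frac{Q^0(\psi_k)}a\le\frac{Q(\psi_k)}a=-1+o(1).$$
By (7) and Lemma 7, the term containing $\rho$ is $o(1)$. Replacing $\tilde g$ with $g$ in the other two terms also costs $o(1)$, by Lemma 7 and the bound $|\int q(g^2-\tilde g^2)|\le2\|q\|\,\|g-\tilde g\|_\infty$. Since $\|g\|=1$, we obtain
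$$\int\big(g'^2+g^2+qg^2\big)\le o(1). \tag{8}$$
In particular $1-o(1)\le-\int qg^2\le\|q\|\,\|g\|_\infty$, so by (7)
$$g(0)=\|g\|_\infty\ge\tfrac{\sqrt3}4-o(1). \tag{9}$$

Off $G$, on the other hand, $|g|=|g-\tilde g|\le\|g-\tilde g\|_{H^1}=o(1)$. Hence $0\in G$ with probability tending to $1$. On that event $U_k\in D_{j_k}$, so $|U_k/L-T_k|\le\kappa$. Together with (6), **this proves Theorem 1.** ∎

## 7. The shape: proof of Theorem 2

Every sequence $\beta\downarrow0$ has a subsequence along which, almost surely, the $o(1)$ terms in Lemma 7 and (7)–(9) tend to zero. It suffices to prove convergence for each such realization, so the rest of the argument is deterministic.

Let $f=g/g(0)$. Then $|f|\le1=f(0)$, and $f$ is bounded in $H^1(\mathbb R)$ by Lemma 7 and (9). Put $w(y)=\operatorname{sgn}(y)\,f(y)\sqrt{1-f(y)^2}$. Since $f$ vanishes at $\pm\infty$,
$$\int f'w=-2\int_0^1s\sqrt{1-s^2}\,ds=-\tfrac23 .$$
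Expanding the squares therefore gives the identity
$$\|f'+w\|^2+\tfrac14\|q+2f^2\|^2=\int\big(f'^2+f^2+qf^2\big)+\tfrac14\Big(\|q\|^2-\tfrac{16}3\Big).$$
By (7)–(9), the right side is at most $o(1)$. Hence
$$\|f'+w\|\to0,\qquad\|q+2f^2\|\to0. \tag{10}$$

**Identifying the limit.** Every subsequence has a further subsequence along which $f$ converges, weakly in $H^1$ and locally uniformly, to some $f_*$. By (10),
$$f_*'=-\operatorname{sgn}(y)\,f_*\sqrt{1-f_*^2},\qquad f_*(0)=1 .$$
So $f_*^2$ is nonincreasing as $y$ moves away from $0$, and $\{f_*=1\}$ is a compact interval $J$ containing $0$. Off $J$ we have $|f_*|<1$, where the equation is locally Lipschitz. Solving it gives $f_*(y)=\operatorname{sech}(\operatorname{dist}(y,J))$. By Fatou's lemma, (10) and (7),
$$|J|+\tfrac43=\int f_*^4\le\liminf\int f^4=\liminf\tfrac14\|q\|^2\le\tfrac43 .$$
Thus $J=\{0\}$ and $f_*=\operatorname{sech}$. It follows that $f\to\operatorname{sech}$ weakly in $H^1$.

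**Strong convergence.** By (7)–(10),
$$\|f\|_{H^1}^2\le-\int qf^2+o(1)=\tfrac12\|q\|^2+o(1)\le\tfrac83+o(1).$$
Since $\|\operatorname{sech}\|_{H^1}^2=2+\frac23=\frac83$, the convergence is strong in $H^1$. Then $g(0)=1/\|f\|\to1/\sqrt2$, so $\sqrt2\,g\to\operatorname{sech}$ in $H^1(\mathbb R)$. This is the first assertion.

**The noise.** By (10), we now have $q\to-2\operatorname{sech}^2$ in $L^2(\mathbb R)$. The function $q$ vanishes off the interval $G$ and its limit vanishes nowhere, so $G$ eventually contains any given compact set. On such a set,
$$a^{-1/2}\Big(B\big(U_k+\tfrac y{\sqrt a}\big)-B(U_k)\Big)=\int_0^yq+\rho(y)-\rho(0)\to-2\tanh y$$
uniformly, by (7). **This proves Theorem 2.** ∎
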